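\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\id}{\mathrm{id}}

\title{Transitive nonpropelinear perfect codes without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mogilnykh and Solov'eva proved that transitive nonpropelinear perfect binary codes exist for every admissible length $n\geq 15$, and that there are at least five inequivalent ones for $n\geq 255$. Their proof relies on several Magma computations with the database of perfect codes of length 15. We give a short self-contained proof of both statements. The code of length 15 is defined by two formulas over $F_4$, and all longer codes come from one theorem on Mollard codes. The uniqueness of the example of length 15, which they obtained by exhaustive search, is neither used nor reproved.
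\end{abstract}

\noindent{\it Keywords:} perfect code, concatenation, Mollard code, transitive action, regular action.

\noindent{\it MSC:} 94B25.

\section{Introduction}

A set $C\subseteq F_2^n$ is a {\it perfect code} if the Hamming balls of radius 1 around its words partition $F_2^n$. The {\it admissible} lengths, for which such codes exist, are $n=2^k-1$. All our codes contain the zero word. Each isometry of $F_2^n$ has the form
$$(x,\pi):\ y\mapsto x+\pi(y),$$
where $\pi$ permutes the coordinates. Two codes are {\it equivalent} if an isometry takes one to the other. The isometries taking $C$ to itself form the group $\Aut(C)$, and those with $x=0$ form its subgroup $\Sym(C)$. The code is {\it transitive} if $\Aut(C)$ is transitive on $C$. It is {\it propelinear} if some subgroup of $\Aut(C)$ is regular on $C$, that is, transitive with trivial stabilizers \cite{RBH,PR}.

The perfect codes of length 15 were classified in \cite{OP}, and 201 of the classes are transitive \cite{OPP}. Transitivity is preserved by the Mollard construction \cite{S05}, and Vasil'ev codes built from quadratic functions are propelinear \cite{KP}. Borges, Mogilnykh, Rif\`a and Solov'eva \cite{BMRS} asked whether a transitive perfect code can fail to be propelinear.

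Mogilnykh and Solov'eva \cite{MS} answered this question. By computer they found that code number 4918 of \cite{OP} is transitive and has a codeword with an ``incorrect inverse'', which rules out a regular subgroup. They carried this codeword over to three kinds of Mollard codes by counting triples in the kernel. A further search supplied four auxiliary codes of length 15, and with them five series of examples. We know of no other proof.

The aim of this paper is to prove the existence of these codes for all $n\geq15$, and of five of them for all $n\geq255$, by an argument that can be checked by hand. We write the code of length 15 as a concatenation, in the sense of Solov'eva \cite{S81} and Phelps \cite{Ph}, of two explicit partitions. The formulas were found by inspecting the tables of \cite{MS}, but the proof does not refer to those tables. The incorrect inverse, the passage to Mollard codes and the use of kernel triples are ideas of \cite{MS}. What is new is the description of the first code with the proofs of its properties, and a single lifting theorem in place of three cases. That theorem applies to the codes of \cite{KP}, so no auxiliary search is needed.

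One clause of \cite[Theorem 2]{MS} is not reproved here: the uniqueness of the example of length 15. It says that the other 200 transitive codes of the classification are propelinear, and for this we have no substitute for the computation in \cite{MS}. Nothing below depends on it.

Section 2 fixes the notation. In Section 3 we construct the code of length 15 and show that it is transitive, and in Section 4 that it is not propelinear. The lifting theorem and the main result are in Section 5.

\section{Preliminaries and notations}

\subsection{Extended codes and their automorphisms}

It is convenient to append a parity check in a marked coordinate $o$. From now on, a {\it code} on a set of coordinates $T\ni o$ is a set $C\subseteq F_2^T$ of even weight vectors, containing $0$, such that every odd weight vector is at distance 1 from exactly one codeword. Its minimum distance is at least 4. Automorphisms, symmetries and equivalences $(x,\pi)$ are {\it always required to satisfy} $\pi(o)=o$. Deleting $o$ then identifies these codes and maps with the perfect codes of length $|T|-1$ and their automorphisms, symmetries and equivalences.

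We write $e_i$ for a unit vector, $|x|\in F_2$ for the parity of $x$, and $\langle C\rangle$ for the linear span of $C$. The {\it kernel} is the subspace $\Ker(C)=\{x:x+C=C\}\subseteq C$. The Hamming code $H_k$, $k\geq0$, has $T=F_2^k$ and $o=0$, and consists of the even vectors whose support sums to zero. The words of $H_3$ are the affine functions on $F_2^3$, so $H_3$ takes all eight values on any three coordinates.

For coordinates $i,j$ of $C$, not necessarily distinct, put
$$i\sim j\quad\mbox{if}\quad e_o+e_i+e_j+e_l\in\Ker(C)\ \mbox{ for some } l\in T.$$
We always have $i\sim i$ and $o\sim i$. If $o,i,j$ are distinct, then $i\sim j$ means that they lie in a kernel word of weight 4. In $H_k$ any two coordinates are related. Define
$$\deg(i)=\#\{j:i\sim j\},\qquad \nu(C)=\sum_{i\in T}\deg(i),\qquad \iota(C)=\#C/\#\Ker(C).$$
For $i\ne o$ the degree is $2\mu_i+2$ in the notation of \cite{MS}. If $(x,\pi)$ takes $C$ to $C'$, then $\pi$ takes $\Ker(C)$ to $\Ker(C')$ and so preserves $\sim$. Hence $\nu$ and $\iota$ are invariants of equivalence.

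Following \cite{MS}, a codeword $z$ has an {\it incorrect inverse} if every automorphism of the form $(z,\pi)$ satisfies $\pi(z)=z$ and $\pi^2\neq\id$.

\begin{proposition}[\cite{MS}]\label{inv}
If some codeword $z$ has an incorrect inverse, then the code is not propelinear.
\end{proposition}
\begin{proof}
A regular subgroup would contain some $(z,\pi)$. Its square $(z+\pi(z),\pi^2)=(0,\pi^2)$ fixes $0$ and is not the identity, a contradiction.
\end{proof}

\subsection{Mollard code}

Let $C$ and $D$ be codes on $T$ and $S$. For an array $w\in F_2^{T\times S}$, let $p_1(w)\in F_2^T$ and $p_2(w)\in F_2^S$ be its vectors of row sums and column sums. The {\it Mollard code} \cite{Mol} is
$$M(C,D)=\{w:\ p_1(w)\in C,\ p_2(w)\in D\},$$
with marked coordinate $(o,o)$. It is a code: if $w$ is odd, then $p_1(w)$ and $p_2(w)$ are odd, and they determine the row and the column of the one entry to be changed. For $x\in F_2^T$, let $x^1$ be the array with $x$ in column $o$ and zeros elsewhere. If $x$ is even, then $p_1(x^1)=x$ and $p_2(x^1)=0$. By this and the same remark for rows, $(p_1,p_2)$ maps $M(C,D)$ onto $C\times D$.

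\begin{lemma}\label{mol}
1. {\rm\cite{S05}} If $C$ and $D$ are transitive, so is $M(C,D)$.

2. In $M(C,D)$ we have $(r,s)\sim(r',s')$ if and only if $r\sim r'$ and $s\sim s'$. Moreover, $\deg(r,s)=\deg(r)\deg(s)$, $\nu(M(C,D))=\nu(C)\nu(D)$ and $\iota(M(C,D))=\iota(C)\iota(D)$.
\end{lemma}
\begin{proof}
1. For $w\in M(C,D)$ choose $(p_1(w),\pi)\in\Aut(C)$ and $(p_2(w),\pi')\in\Aut(D)$. Then $(w,\pi\times\pi')$ is an automorphism taking $0$ to $w$.

2. The map $(p_1,p_2)$ is linear, and $M(C,D)$ is the preimage of $C\times D$ and maps onto it. So $\Ker(M(C,D))$ is the preimage of $\Ker(C)\times\Ker(D)$, and all the claims follow.
\end{proof}

\section{A transitive perfect code of length 15}

Let $F_4=\{0,1,\omega,\omega^2\}$, $\bar t=t^2$ and $\Tr(t)=t+\bar t\in F_2$. The trace vanishes exactly on $F_2$. For a binary vector $a=(a_t)_{t\in F_4}$ put $\sigma(a)=\sum_t a_t\,t\in F_4$. Let $E$ be the set of even vectors of length 8, each written as a pair of such vectors. We colour $E$ in two ways with the eight colours $(u,\beta)\in F_4\times F_2$:
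\begin{align*}
f(a,b)&=\big(u,\ |b|+a_0+b_u\big), &&\mbox{where } u=(\omega^2+|b|)\,\sigma(a+b),\\
g(c,d)&=\big(u,\ |d|+\Tr(u)(c_0+d_0)\big), &&\mbox{where } u=\sigma(c+d).
\end{align*}
Our code is
$$A=\{(x\,|\,y)\in E\times E:\ f(x)=g(y)\}.$$
The letters $a_t,b_t$ (left half) and $c_t,d_t$ (right half) also serve as names of the coordinates, and $o=a_0$.

To understand $f$, identify the coordinates $a_t$ and $b_t$ with the points $(0,t)$ and $(1,t)$ of $V=F_2\times F_4\cong F_2^3$. The {\it syndrome} $\syn(x)=(|b|,\sigma(a+b))$ is the sum of the support of $x=(a,b)$. The words of $E$ with zero syndrome form $H_3$. The first component of $f(x)$ is $u$ exactly when $\syn(x)$ lies in
$$L_u=\{(0,\omega u),\ (1,\omega^2u)\}.$$
The four sets $L_u$ partition $V$, and the two points of $L_u$ differ by $(1,u)$.

\begin{lemma}\label{perf}
For both $f$ and $g$, words at distance 2 have different colours. Consequently $A$ is a code.
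\end{lemma}
\begin{proof}
Take two words at distance 2 with the same $u$. In the case of $f$, they differ in two points of $V$ with difference $(1,u)$. This pair of points is equal to or disjoint from $\{a_0,b_u\}$, so $|b|$ changes and $a_0+b_u$ does not. In the case of $g$, they differ in a pair $\{c_t,d_t\}$, so $|d|$ changes and $c+d$ does not.

It follows that the eight neighbours of an odd vector of length 8 have each colour once. An odd vector of length 16 has exactly one odd half, and exactly one change in that half makes the two colours agree.
\end{proof}

An isometry $h$ of $E$ {\it induces} a permutation $\rho$ of the colours for $f$ if $f(h(x))=\rho(f(x))$ for all $x\in E$, and likewise for $g$. Let $\Gamma$ be the group of all colour permutations
$$(u,\beta)\mapsto(\lambda(u)+k,\ \beta+F(u)),$$
where $\lambda$ is the identity or the conjugation, $k\in F_4$, and $F:F_4\to F_2$ is arbitrary. The stabilizer $\Gamma_0$ of the colour $(0,0)=f(0)=g(0)$ is given by $k=0$, $F(0)=0$. Let $x_0\in E$ be the word with support $\{a_0,b_1,b_\omega,b_{\omega^2}\}$, so that $\syn(x_0)=(1,0)$ and $f(x_0)=(0,0)$. Define $\rho_0\in\Gamma_0$ by
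$$\rho_0(u,\beta)=(\bar u,\ \beta+u^3).$$

The next lemma uses affine maps of syndromes, as do the propelinear concatenated codes of \cite{MS3}.

\begin{lemma}\label{left}
For every $x^*=(a^*,b^*)\in E$ there is an isometry $(x^*,\pi)$ with $\pi(o)=o$ that induces an element of $\Gamma$ for $f$. In particular:

1. for $x^*\in H_3$, the translation by $x^*$ induces $(u,\beta)\mapsto(u,\beta+a^*_0+b^*_u)$;

2. for $x^*=x_0$ one can take a permutation $\pi$ that fixes $x_0$, and $(x_0,\pi)$ induces $\rho_0$.
\end{lemma}
\begin{proof}
Consider the affine maps of $V$
$$\tau_k(i,t)=(i,\ t+(\omega+i)k)\quad(k\in F_4),\qquad \varphi(i,t)=(i+1,\ \bar t\,).$$
They satisfy $\tau_k(L_u)=L_{u+k}$ and $\varphi(L_u)=L_{\bar u}$. The eight maps $\tau_k$, $\tau_k\varphi$ send $0$ to the eight points of $V$. Let $\alpha$ be the one with $\alpha(0)=\syn(x^*)$, write $\alpha(L_u)=L_{u'}$, and let $\pi$ be the linear part of $\alpha$, regarded as a permutation of coordinates.

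Then $\syn(x^*+\pi(x))=\alpha(\syn(x))$. The permutation $\pi$ fixes $a_0$ and preserves $|b|$. It takes the difference $(1,u)$ of $L_u$ to the difference $(1,u')$ of $L_{u'}$, that is, it takes $b_u$ to $b_{u'}$. Therefore $(x^*,\pi)$ induces
$$(u,\beta)\mapsto(u',\ \beta+|b^*|+a^*_0+b^*_{u'}),$$
which is in $\Gamma$. Statement 1 is the case $\alpha=\id$. Statement 2 is the case $\alpha=\varphi$, where $\pi(i,t)=(i,\bar t\,)$.
\end{proof}

Call a permutation of the right coordinates {\it paired} if it permutes the four pairs $\{c_t,d_t\}$.

\begin{lemma}\label{right}
1. For every $y^*\in E$ there is an isometry $(y^*,\pi)$ that induces an element of $\Gamma$ for $g$.

2. The colour permutations induced for $g$ by paired permutations are exactly the elements of $\Gamma_0$.

3. If a paired permutation $\pi$ induces $\rho_0$, then $\pi^2\neq\id$.
\end{lemma}
\begin{proof}
For $y=(c,d)\in E$ put $p=c+d$ and $u=\sigma(p)$. Since $p$ is even, it is constant if $u=0$, and otherwise its support is $\{0,u\}$ or the complement. In both cases
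\begin{equation}\label{pt}
p_t=p_0+\Tr(t\bar u).
\end{equation}
As $u$, $p_0$ and $d$ can be chosen freely, each colour occurs with both values of $p_0$.

1. Adding $y^*$ replaces $u$ by $u+u^*$ and changes $\beta$ by
\begin{equation}\label{shift}
|d^*|+\Tr(u+u^*)\,p^*_0+\Tr(u^*)\,p_0 .
\end{equation}
Only the last term is not a function of $u$. If $\Tr(u^*)=1$, we cancel it by first swapping $c_0$ and $d_0$, which keeps $p$ and adds $p_0$ to $\beta$.

2. A paired permutation swaps $c_t$ and $d_t$ for $t$ in some set $J$, and then moves the pair with index $t$ to index $\theta(t)$. Every permutation of $F_4$ is affine over $F_2$, so $\theta(t)=\lambda(t+k)$ with $\lambda$ additive. Then $u$ is replaced by $\lambda(u)$, and $\beta$ changes by $\sum_{t\in J}p_t+\Tr(\lambda(u))p_k+\Tr(u)p_0$. By (\ref{pt}), with $j=\sum_{t\in J}t$, this equals
$$\big(\#J+\Tr(\lambda(u))+\Tr(u)\big)\,p_0+\Tr(j\bar u)+\Tr(\lambda(u))\Tr(k\bar u).$$
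A colour permutation is induced if and only if the coefficient of $p_0$ vanishes for all $u$. This means that $\#J$ is even and $\lambda$ preserves the trace, so that $\lambda$ is the identity or the conjugation. The induced permutation is then
$$(u,\beta)\mapsto(\lambda(u),\beta+F(u)),\qquad F(u)=\Tr(j\bar u)+\Tr(u)\Tr(k\bar u),$$
and it lies in $\Gamma_0$. Here $j$ and $k$ are arbitrary. For $k\in F_2$ we obtain the four additive functions $F$. For $k=\omega$ the product term is the indicator of $u=\omega^2$, so we obtain the other four functions with $F(0)=0$.

3. The function $u^3$ is not additive, so $k\notin F_2$. Since $\lambda$ is the conjugation, $\theta^2(t)=t+k+\bar k=t+1$.
\end{proof}

\begin{proposition}\label{trans}
The code $A$ is transitive.
\end{proposition}
\begin{proof}
Let $(x\,|\,y)\in A$. By Lemmas \ref{left} and \ref{right} there are isometries $h_1$, $h_2$ with $h_1(0)=x$, $h_2(0)=y$ that induce $\rho_1\in\Gamma$ for $f$ and $\rho_2\in\Gamma$ for $g$. Since $f(x)=g(y)$, we have $\rho_2^{-1}\rho_1\in\Gamma_0$, so $\rho_2^{-1}\rho_1$ is induced for $g$ by a paired permutation $\pi$. Now $h_1$ and $h_2\pi$ both induce $\rho_1$. Hence $(h_1\,|\,h_2\pi)$ is an automorphism of $A$, and it takes $0$ to $(x\,|\,y)$.
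\end{proof}

\section{Nonpropelinearity in length 15}

The colour classes of $f$ are the sets $\{x:(x\,|\,y)\in A\}$, $y\in E$. So if an automorphism $(h_1\,|\,h_2)$ of $A$ preserves the two halves, then $h_1$ and $h_2$ induce one and the same colour permutation, for $f$ and $g$ respectively.

\begin{lemma}\label{ker}
1. The supports of the weight 4 words of $\Ker(A)$ are the six unions of two pairs $\{c_t,d_t\}$.

2. For every $u\in F_4$ we have $e_o+e_{b_u}\in\langle A\rangle$.
\end{lemma}
\begin{proof}
1. Let $(x^*|\,y^*)\in\Ker(A)$ have weight 4. The translations by $x^*$ and $y^*$ induce the same colour permutation. By Lemma \ref{left}(1), adding a suitable word of $H_3$ changes $\beta$ and keeps the syndrome, so the syndromes of the class $(u,\beta)$ fill $L_u$. Hence the translation by $\syn(x^*)$ permutes the sets $L_u$. Their differences are distinct, so it fixes each of them, and $\syn(x^*)\in\{0,(1,u)\}$ for all $u$. Thus $x^*\in H_3$, and either $x^*=0$ or $y^*=0$. In both cases the colour permutation is trivial.

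By Lemma \ref{left}(1), the word $x^*$ is now constant on the five coordinates $a_0$, $b_u$ $(u\in F_4)$. It cannot have weight 4, so $x^*=0$. By (\ref{shift}), the translation by $y^*$ preserves all colours if and only if $u^*=0$ and $p^*_0=|d^*|=0$. By (\ref{pt}) this says that $c^*=d^*$ and $d^*$ is even, as required.

2. If $x$ and $x+h$ have the same colour under $f$, then $(h\,|\,0)\in\langle A\rangle$. Take $u'\neq u$ and a word $h\in H_3$ that is $0$ at $a_0$ and $b_{u'}$ and $1$ at $b_u$. Adding $h$ preserves the colours $(u',\beta)$. On the colours $(u,\beta)$, both $h$ and $e_o+e_{b_u}$ keep $u$ and change $\beta$, so adding $h+e_o+e_{b_u}$ preserves them. Both $h$ and $h+e_o+e_{b_u}$ therefore give words of $\langle A\rangle$, and so does their sum.
\end{proof}

\begin{lemma}\label{sym}
Every symmetry of $A$ fixes all left coordinates and is paired on the right.
\end{lemma}
\begin{proof}
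A symmetry permutes the six words of Lemma \ref{ker}(1), so it has the form $(\pi_1|\,\pi_2)$ with $\pi_2$ paired. By Lemma \ref{right}(2), the colour permutation $\rho$ induced by $\pi_1$ and $\pi_2$ lies in $\Gamma_0$. Label each left coordinate $v\neq o$ by $f(e_o+e_v)$:
$$\begin{array}{c|cc|cc|cc}
b_0&b_{\omega^2}&a_\omega&b_1&a_{\omega^2}&b_\omega&a_1\\ \hline
(0,1)&(1,0)&(1,1)&(\omega,0)&(\omega,1)&(\omega^2,0)&(\omega^2,1)
\end{array}$$
Then $\pi_1$ acts on the labels as $\rho$ does. It fixes $b_0$, preserves $\{b_{\omega^2},a_\omega\}$, and permutes the blocks of the table.

It also preserves the class of colour $(0,0)$. This class has minimum distance 4, so if $\pi_1$ preserves a set of three coordinates of a weight 4 word of the class, it fixes the fourth. The class contains the words
$$\{o,b_{\omega^2},a_\omega,a_1\},\qquad\{o,b_0,a_t,b_t\}\quad(t\neq0).$$
The first word shows that $a_1$ is fixed, and hence so is the other member $b_\omega$ of its block. The words with $t=1$ and $t=\omega$ then show that $b_1$ and $a_\omega$ are fixed. So every block contains a fixed coordinate, and $\pi_1=\id$.
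\end{proof}

\begin{proposition}\label{base}
The codeword $z=(x_0\,|\,0)$ of $A$ has an incorrect inverse.
\end{proposition}
\begin{proof}
By Lemmas \ref{left}(2) and \ref{right}(2), there is an automorphism $(z,(\pi_1|\,\pi_2))$ that induces $\rho_0$, with $\pi_1(x_0)=x_0$ and $\pi_2$ paired. Any automorphism $(z,\pi)$ is obtained from this one by multiplying on the right by a symmetry. By Lemma \ref{sym}, $\pi=(\pi_1|\,\pi_2')$ with the same $\pi_1$ and with $\pi_2'$ paired. Hence $\pi(z)=z$. The action on the left half is unchanged, so $\pi_2'$ induces $\rho_0$, and $\pi^2\neq\id$ by Lemma \ref{right}(3).
\end{proof}

\section{Mollard codes and the main theorem}

The second half of the following proof is a direct argument for a special case of what \cite{MS2} obtains from a description of the symmetries of Mollard codes.

\begin{theorem}\label{lift}
Let $D$ be a code on $S$ such that $\deg(s)>|S|/8$ for all $s\in S$. Then $z^1$ has an incorrect inverse in $M=M(A,D)$.
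\end{theorem}
\begin{proof}
Let $(z^1,\pi)\in\Aut(M)$. We first show that $\pi$ permutes the rows. By Lemma \ref{ker}(1), no kernel word of $A$ of weight 4 contains $o$. So in $A$ we have $r\sim r'$ only if $r=r'$ or $o\in\{r,r'\}$. By Lemma \ref{mol}, for $r\neq o$ and all $s,s'$,
$$\deg(o,s)=16\deg(s)>2|S|\geq2\deg(s')=\deg(r,s').$$
Hence $\pi$ preserves row $o$. Outside row $o$, related coordinates lie in one row, and $(r,o)$ is related to all of row $r$. The other rows are thus the connected components of $\sim$ outside row $o$, and $\pi$ permutes them.

Let $\hat\pi$ be the permutation of the rows. Applying $p_1$ to $z^1+\pi(M)=M$ gives $(z,\hat\pi)\in\Aut(A)$. By Proposition \ref{base}, $\hat\pi(z)=z$ and $\hat\pi^2\neq\id$. In particular $\pi^2\neq\id$.

It remains to show that $\pi(z^1)$ lies in column $o$, since then $\pi(z^1)=\hat\pi(z)^1=z^1$. Put $N=\{w\in M:p_1(w)=0\}$. The fibres of $p_1$ on $M$ are the sets $x^1+N$, $x\in A$. Each of them has image $D$ under $p_2$, and our automorphism permutes them. As $p_2(z^1)=0$, we obtain
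$$p_2(\pi(x^1))+p_2(\pi(N))=D\qquad\mbox{for all }x\in A.$$
The case $x=0$ gives $p_2(\pi(N))=D$. Hence $p_2(\pi(x^1))\in\Ker(D)$ for all $x\in A$, and by linearity for all $x\in\langle A\rangle$.

Let $r\neq o$ be in the support of $z$, and let $\pi(r,o)=(\hat\pi(r),s)$. By Lemma \ref{ker}(2) we may take $x=e_o+e_r$, which gives $e_o+e_s\in\Ker(D)$. Since $D$ has no word of weight 2, $s=o$.
\end{proof}

For $D$ we use Hamming codes and the five transitive Vasil'ev codes \cite{Vas} of length 15. The latter, and the proof of their transitivity, are taken from Krotov and Potapov \cite{KP}.

\begin{lemma}\label{five}
There are five transitive codes $W$ on 16 coordinates in which all degrees are at least 4, and for which the pairs $(\iota(W),\nu(W))$ are distinct.
\end{lemma}
\begin{proof}
Let $q$ be a quadratic form on the four-dimensional space $H_3$. Put $B(h,h')=q(h+h')+q(h)+q(h')$, and let $R$ be the radical of the bilinear form $B$. Define
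$$W=\{(a,b):\ a,b\in F_2^{8},\ a+b\in H_3,\ |b|=q(a+b)\},$$
where $a$ and $b$ are indexed by $t\in F_2^3$ and $o=a_0$. This is a code: for an odd vector, the first condition determines the index $t$ to be changed, and the second chooses between $a_t$ and $b_t$.

Let $(a^*,b^*)\in W$ and $h^*=a^*+b^*$. The linear function $h\mapsto B(h,h^*)$ on $H_3$ can be written as $\sum_{t\in J}h_t$. Since all $h$ are even, $J$ may be replaced by its complement, so we assume $0\notin J$. Swap $a_t$ and $b_t$ for $t\in J$, and then add $(a^*,b^*)$. This replaces $h=a+b$ by $h+h^*$ and $|b|=q(h)$ by $q(h)+B(h,h^*)+q(h^*)=q(h+h^*)$. So $W$ is transitive.

The same computation shows that $(a^*,b^*)\in\Ker(W)$ if and only if $h^*\in R$. Hence $\iota(W)=16/\#R$. Also, coordinates with indices $t,t'$ are related if and only if $e_0+e_t+e_{t'}+e_l\in R$ for some $l$, because the choice between $a_l$ and $b_l$ takes care of the condition on $|b|$. This holds for the 22 ordered pairs with $t=t'$ or $0\in\{t,t'\}$, and for six more pairs for each of the $m$ words of weight 4 in $R$ that contain $0$. So all degrees are at least 4, and $\nu(W)=4(22+6m)$.

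The zero form has $R=H_3$ and $\iota=1$. A nondegenerate form has $R=0$ and $\iota=16$. Any two-dimensional $R$ is the radical of the product of two linear functions with common kernel $R$, and then $\iota=4$. Viewing $H_3$ as the affine functions of $t=(t_1,t_2,t_3)$, the choices
$$R=\langle t_1,t_2\rangle,\qquad\langle1,t_1\rangle,\qquad\langle1+t_1,1+t_2\rangle$$
give $m=0,1,2$.
\end{proof}

\begin{theorem}\label{main}
1. A transitive nonpropelinear perfect code exists for every admissible length $n\geq15$.

2. For every admissible $n\geq255$, such codes of length $n$ form at least five equivalence classes.
\end{theorem}
\begin{proof}
Let $k\geq0$, and let $D$ be either $H_k$ or $M(W,H_k)$ with $W$ from Lemma \ref{five}. By Lemma \ref{mol}, $D$ is transitive and all its degrees are at least $|S|/4$. So $M(A,D)$ is transitive by Proposition \ref{trans} and Lemma \ref{mol}, and it is not propelinear by Theorem \ref{lift} and Proposition \ref{inv}.

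1. The code $M(A,H_k)$ gives the length $n=2^{k+4}-1$.

2. The five codes $M(A,M(W,H_k))$ give the length $n=2^{k+8}-1$. Since $\iota$ and $\nu$ are multiplicative, these codes have distinct pairs $(\iota,\nu)$ and are pairwise inequivalent.
\end{proof}

If one adds the computation of \cite{MS} that only one transitive class of length 15 is nonpropelinear, it follows that $A$, with $o$ deleted, is equivalent to code number 4918.

Informally, the two halves of $A$ fail to be propelinear together for the following reason. On the left, the only way to move $0$ to $x_0$ is an involution, and it permutes the colours by $\rho_0$. The right half can follow every element of $\Gamma$, which makes $A$ transitive. But to follow $\rho_0$ while fixing $0$, it has to move its four pairs in a 4-cycle.

\end{document}
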